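# A short proof that ω-categorical groups with fsg are nilpotent-by-finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrowolski and Krupiński proved that every ω-categorical, generically stable group is solvable-by-finite. In a second paper they improved this to nilpotent-by-finite. We give a short direct proof of the stronger conclusion by examining one minimal normal subgroup of one finite subgroup. The proof needs only finitely satisfiable generics (fsg), so it also weakens the hypothesis.

## 1. Introduction

An *ω-categorical group* here means a group $G$ definable in a monster model $\mathfrak C$ of an ω-categorical theory. A definable subset of $G$ is *generic* if finitely many of its left translates cover $G$. A type is generic if all its members are.

The group $G$ has *fsg* if there are a global type $p$ in $G$ and a small model $M_0$ such that every left translate of $p$ is finitely satisfiable in $M_0$. It is *generically stable* if it has fsg and, in addition, some global generic type is generically stable [DK1]. We never use this additional condition.

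**Theorem.** *Every ω-categorical group with fsg is nilpotent-by-finite. In particular, every ω-categorical, generically stable group is nilpotent-by-finite, and hence solvable-by-finite.*

### Previous results

An ω-categorical group is known to be nilpotent-by-finite if it is stable (Felgner [F]; Baur, Cherlin and Macintyre [BCM]), if it does not have the strict order property (Macpherson [M]), or if it has NIP and fsg (Krupiński [K]).

For generically stable groups, the only earlier proofs I know are those of Dobrowolski and Krupiński.

* The proof of virtual solvability in [DK1] first establishes chain conditions for subgroups indexed by tuples from a Morley sequence. It then treats the cases in Wilson's description [W] of characteristically simple ω-categorical groups, using Ramsey's theorem for the Boolean powers. It ends with an induction involving iterated commutators of a Morley sequence.
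* The proof of virtual nilpotency in [DK2] starts from [DK1]. It adds an analysis of interpretable rings and modules, together with results from [M].

### What is new

The proof below replaces both arguments. It uses no Morley sequences, chain conditions along them, Boolean powers, Ramsey theory or interpretable rings. It does not prove solvability as a separate step, and it uses no result of [DK1] or [DK2].

The idea is that a sufficiently large finite subgroup $F$ detects genericity. In a minimal counterexample, all nontrivial conjugacy classes of $F$ must then be large. A minimal normal subgroup of $F$ turns out to contain a small one.

To my knowledge, the statement under fsg alone is also new. The final section of [DK1] asks whether every ω-categorical group with fsg is generically stable, and notes that this would extend its main theorem to fsg groups. We obtain that extension without settling the question.

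### Results used

We quote three results. The first and third are also in the background of the earlier proof; for the third, see the remark at the end.

**Fact 1** ([HPP, Proposition 4.2 and Corollary 4.3]; no NIP assumption). *Let $G$ be $\emptyset$-definable with fsg, witnessed by $p$ and $M_0$.*

* (a) *If $X\subseteq G$ is generic, then $X^{-1}$ is generic and $X$ meets $G(M_0)$.*
* (b) *Every left translate of $p$ is generic.*
* (c) *$G$ has a smallest type-definable subgroup $G^{00}$ of bounded index. It fixes every global generic type under left translation.*

**Fact 2** (B. H. Neumann [N, Lemma 4.1]). *If a group is the union of $n$ subgroups, then one of them has index at most $n$.*

**Fact 3** (the classification of finite simple groups; see [J]). *For each $e$, there are only finitely many finite simple groups of exponent dividing $e$.*

We also use Ryll-Nardzewski's theorem and three textbook facts:

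* A minimal normal subgroup of a finite group $F$ is either elementary abelian, or a direct product of nonabelian simple groups permuted transitively by $F$.
* A product of finitely many nilpotent normal subgroups is nilpotent (Fitting's theorem).
* A finite group with a faithful irreducible representation has cyclic centre (by Schur's lemma).

We write $v^x=x^{-1}vx$, $[v,x]=v^{-1}v^x$ and $v^A=\{v^a:a\in A\}$. A *definable family* is the family of sets defined by the instances of one formula.

## 2. Reduction to three properties

Call a group $G$, viewed in the pure language of groups, *admissible* if the following hold.

* **(A1)** $G$ is locally finite and has only finitely many $\emptyset$-definable subsets.
* **(A2)** The generic sets form an ultrafilter in the Boolean algebra of definable subsets of $G$, and this ultrafilter is closed under $X\mapsto X^{-1}$.
* **(A3)** For every definable family of subsets of $G$, some finite set meets all its generic members.

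**Lemma 1.** *An ω-categorical group $G$ with fsg has an admissible subgroup of finite index.*

This is a standard reduction; compare [HPP, Remark 4.4] and the final section of [DK1].

*Proof.* Name the finitely many parameters defining $G$, and put $H=G^{00}$. This subgroup is invariant under $\operatorname{Aut}(\mathfrak C)$, so it is $\emptyset$-definable by ω-categoricity. Its index is bounded, hence finite. Property (A1) for $H$ follows from Ryll-Nardzewski's theorem.

A definable $X\subseteq H$ is generic in $H$ if and only if it is generic in $G$. Choose a left translate $q$ of $p$ containing $H$. Every set in $q$ is generic. Conversely, if $X\subseteq H$ is generic, then $hX\in q$ for some $h\in H$, so $X\in q$ by Fact 1(c). Together with Fact 1(a), this gives (A2).

Let $(X_b)_b$ be a definable family of subsets of $H$. The set of $b$ for which $X_b$ is generic is invariant under $\operatorname{Aut}(\mathfrak C)$, hence definable. By Fact 1(a), it is covered by the sets $\{b:a\in X_b\}$ with $a\in H(M_0)$. By compactness, finitely many $a$ suffice. This is (A3). ∎

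We record some immediate properties of an admissible group $G$.

By (A1), $G$ has finite exponent. The quotient of $G$ by a $\emptyset$-definable normal subgroup is again admissible: definable sets and families pull back to $G$, and a set is generic exactly when its preimage is.

By (A2), genericity is preserved by right translation as well as left translation. If a finite union of definable sets is generic, then one of them is. Also, **the only generic subgroup is $G$**, since distinct cosets are disjoint.

## 3. Commuting with generic conjugates

Let $G$ be admissible. For $u,v\in G$ put
$$X(u,v)=\{x\in G:[u,v^x]=1\},$$
and write $u\perp v$ if this set is generic. The relation is symmetric, because $X(v,u)=X(u,v)^{-1}$. The set
$$v^\perp=\{u\in G:u\perp v\}$$
is a subgroup, because the generic sets form a filter. It is normal, because $X(u^g,v)=X(u,v)g$.

**Lemma 2.** *If $G$ is admissible and $Z(G)=1$, then $v^\perp=C_G(v^G)$ for every $v\in G$.*

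The proof uses Neumann's device, from his work on groups with boundedly finite conjugacy classes [N], of choosing a class of maximal size.

*Proof.* Clearly $C_G(v^G)\leq v^\perp$. Since $v^\perp$ is normal, it suffices to show that each $u\in v^\perp$ commutes with $v$. Consider the normal subgroups
$$A=v^\perp,\qquad B=\bigcap_{a\in A}a^\perp .$$
Then $u\in A$ and $v\in B$.

By (A3), some finite set $E$ meets $X(a,b)$ for all $a\in A$ and $b\in B$. Thus, for each $b\in B$,
$$A=\bigcup_{x\in E}C_A(b^x)=\bigcup_{x\in E}C_A(b)^x .$$
These subgroups all have index $|b^A|$ in $A$, so $|b^A|\leq |E|$ by Fact 2. We can therefore choose $b\in B$ with $|b^A|$ maximal. List its distinct $A$-conjugates as $b^{a_1},\dots,b^{a_k}$, with $a_i\in A$.

Let $x$ belong to the generic set
$$Y=X(b,u)\cap X(a_1,v)\cap\dots\cap X(a_k,v).$$
The element $v^xb\in B$ has the $k$ distinct conjugates $(v^xb)^{a_i}=v^xb^{a_i}$. By maximality, these are all its $A$-conjugates. Its conjugate by $u^x\in A$ is $(v^u)^xb$. Hence, for some $i$,
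$$(v^u)^xb=v^xb^{a_i},\qquad\text{that is,}\qquad [v,u]^x=b^{a_i}b^{-1}.$$

So $[v,u]^x$ takes at most $k$ values as $x$ ranges over $Y$. This means that $k$ right cosets of $C_G([v,u])$ cover $Y$. This centralizer is therefore generic, so it equals $G$. Thus $[v,u]\in Z(G)=1$. ∎

## 4. Proof of the theorem

By Lemma 1, it suffices to prove the following.

**Proposition.** *Every admissible group is nilpotent.*

*Proof.* Suppose $G$ is admissible and not nilpotent. By (A1), there is a $\emptyset$-definable normal subgroup that is maximal among those with non-nilpotent quotient. After factoring it out, we may assume that
$$G/N\text{ is nilpotent for every nontrivial }\emptyset\text{-definable }N\trianglelefteq G. \tag{1}$$
In particular $Z(G)=1$, so Lemma 2 applies. By Fact 3, choose an integer $d\geq2$ that bounds both the exponent of $G$ and the orders of its finite simple subgroups.

**The finite subgroup.** Consider three definable families: the sets $X(u,v)$, the centralizers $C_G(v)$, and the sets
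$$H(z,v)=\{x\in G:[z,x]\in C_G(v^G)\}.$$
Each $H(z,v)$ is a subgroup, being the preimage of a centralizer in $G/C_G(v^G)$. There is a finite subgroup $F\neq1$ with the following property.

> $(\ast)$ If a set belongs to one of these families and at most $d$ of its left translates cover $F$, then it is generic.

To obtain $F$, apply (A3) to the complements of unions of $d$ left translates of such a set. By local finiteness, choose $F\neq 1$ containing the resulting finite sets. If one of these unions covers $F$, its complement is not generic. The union is then generic, and so is one of the translates.

Applying $(\ast)$ to the proper subgroups $C_G(v)$ gives
$$|v^F|>d\qquad\text{for every }v\in F\setminus\{1\}. \tag{2}$$

Let $M$ be a minimal normal subgroup of $F$. Write $M=S_1\times\dots\times S_n$ with each $S_i$ simple, and fix $v\in S_1\setminus\{1\}$. Then $M=\langle v^F\rangle$. We will show that $|v^F|\leq d$, contradicting (2).

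**Step 1: $\langle v^G\rangle$ is abelian, and hence so is $M$.**

We claim that two left translates of $X(v,v)$ cover $F$. If $M$ is abelian, then $F\subseteq X(v,v)$.

Otherwise $F$ permutes the $S_i$ transitively. Here $n\geq2$, since $|S_1|\leq d<|v^F|\leq|M|$. So some $f\in F$ does not normalize $S_1$. Any $x\in F$ that does not normalize $S_1$ moves $v$ into another factor, and so belongs to $X(v,v)$. Since $x$ and $f^{-1}x$ cannot both normalize $S_1$, we get
$$F\subseteq X(v,v)\cup fX(v,v).$$

This proves the claim. Now $(\ast)$ gives $v\perp v$, and Lemma 2 shows that $v$ commutes with all its $G$-conjugates. Thus $\langle v^G\rangle$ is abelian.

**Step 2: $\bar F=F/C_F(M)$ is nilpotent.**

Let
$$D=\{w\in G:w\in C_G(w^G)\},\qquad N=\langle D\rangle .$$
The chain of $\emptyset$-definable sets $D\subseteq DD\subseteq DDD\subseteq\cdots$ stabilizes by (A1), so the normal subgroup $N$ is $\emptyset$-definable. It contains $M$ by Step 1. By (1), $G/N$ is nilpotent, and hence so is $F/(F\cap N)$.

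The finite group $F\cap N$ lies in a product of finitely many abelian normal subgroups $\langle w^G\rangle$ with $w\in D$. It is therefore nilpotent, by Fitting's theorem. So $M\cap Z(F\cap N)$ is nontrivial. This subgroup is normal in $F$, so it equals $M$. Thus $F\cap N\leq C_F(M)$, and $\bar F$ is nilpotent.

**Step 3: $|\bar F|\leq d$.**

The group $\bar F$ acts faithfully and irreducibly on the elementary abelian group $M$. Its centre is therefore cyclic. As $d$ bounds the exponent, $|Z(\bar F)|\leq d$. It remains to show that $\bar F$ is abelian.

If $u\in F$ centralizes $M$, then $F\subseteq X(u,v)$, so $u\in C_G(v^G)$ by $(\ast)$ and Lemma 2. Conversely, $C_G(v^G)$ centralizes $M=\langle v^F\rangle$. Hence
$$C_F(M)=F\cap C_G(v^G). \tag{3}$$

Take $z\in F$ whose image $\bar z$ lies in the second centre $Z_2(\bar F)$. All conjugates of $\bar z$ lie in $\bar zZ(\bar F)$, so $C_{\bar F}(\bar z)$ has index at most $d$. By (3), its preimage in $F$ is $F\cap H(z,v)$. Property $(\ast)$ now gives $H(z,v)=G$, so $\bar z$ is central.

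Thus $Z_2(\bar F)=Z(\bar F)$. Since $\bar F$ is nilpotent, it is abelian, which completes Step 3.

Finally, $|v^F|\leq|\bar F|\leq d$, contradicting (2). ∎

**Remark (the use of Fact 3).** The classification of finite simple groups enters only through the bound $|S_1|\leq d$ in Step 1. The proof in [DK1] depends on the classification too, through Wilson's theorem [W]. That theorem could replace Fact 3 here, so we need no deeper input than [DK1] does.

Indeed, Wilson's theorem implies that a countably infinite, ω-categorical, characteristically simple group either has prime-power exponent or embeds in a Cartesian power of a finite group. In both cases its finite simple subgroups have bounded order. In the proof of the Theorem, the group $G$ of Section 4 is ω-categorical. Let $L$ be a minimal nontrivial $\emptyset$-definable normal subgroup of $G$. Its interpretation in the countable model is characteristically simple, so the finite simple subgroups of $L$ have bounded order. Use this bound when choosing $d$, enlarge $F$ so that $F\cap L\neq1$, and take $M\leq F\cap L$. The rest of the proof is unchanged.
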